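# Optimal efficiency and bandwidth of bidirectional microwave-optical transduction with lossy resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resonant microwave-optical transducer trades efficiency against bandwidth and pump power. Here, we determine the exact trade-off at a given peak pump power. For any parametric coupling rate and intrinsic losses, we derive the highest efficiency at which a given number of modes per second can be converted. The optimization runs over all passive linear networks, including switched networks and memories, and we construct a protocol that approaches the optimum. Without loss, fixed networks exceed the efficiency-bandwidth limit of a two-cavity transducer by 45%, and no passive scheme does better. We also bound the pump energy per qubit for every pulse shape. In a single-mode model of the bulk acoustic transducer of Blésin *et al.*, the optimal off-chip efficiency is $4.2\times10^{-5}$ across a full 25 MHz band, against a measured peak of $1.6\times10^{-5}$ at the same pump field. All results are analytical.

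## I. Introduction

Optical links between superconducting processors need transducers that convert many modes per second with little loss. A stronger pump helps on both counts but heats the device. It is therefore important to know how much conversion a given pump can provide.

Existing platforms make different compromises. Membrane transducers reach 47% efficiency [1] and a throughput of 7 kHz [2]. Pulsed bulk electro-optic devices reach about 14% [3], and optomechanical crystals have recently exceeded 10% with 2 µW of pump [4]. Blésin *et al.* [5] combined a high-overtone bulk acoustic resonator (HBAR) with a silicon nitride photonic molecule. They measured an off-chip efficiency of $1.6\times10^{-5}$ and a half-power bandwidth of 25 MHz with a 21 dBm pump.

Known optimality results each cover part of the design space. Wu *et al.* [6] optimize the peak efficiency of a lossy piezo-optomechanical transducer with a matching circuit. Shi and Zhuang [7] prove $\int\eta\,d\omega/2\pi\le g/2$ for two cavities coupled at rate $g$ and attached directly to their ports, and they surpass this value by consuming entanglement. Wang, Li and Jiang [8] study lossless chains and give numerical evidence that a maximally flat response maximizes quantum capacity when all couplings are bounded.

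Two older lines of work supply our starting points. Broadband matching theory [9] treats fixed networks and was applied to parametric converters by Matthaei [10] and by Kuh and Fukada [11]. Khaneja *et al.* [12] solved a spin-control problem equivalent to transferring one mode between equally lossy resonators with lossless storage. We use their control variables and their strategy of finding an optimal return function.

Here we solve the problem for arbitrarily many modes that share one transducer with unequal losses. The new ingredients are a matrix-valued version of the return-function argument and a schedule that overlaps many conversions. To our knowledge, the resulting limit has not been obtained before. We then give fixed networks that reach it in several regimes, treat pulsed pumps, and apply the results to the device of Ref. [5].

## II. Results

### A. Physics and design

In the anti-Stokes configuration, the pump couples an optical mode $\hat a$ to an acoustic or microwave mode $\hat b$ through

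$$
\hat{\mathcal H}_{\rm int}=-\hbar g\,(\hat a^\dagger\hat b+\hat a\hat b^\dagger),\qquad g=g_1\sqrt{\bar n}. \tag{1}
$$

Here $\bar n$ is the intracavity pump photon number and $g_1$ is the single-photon coupling rate ($g_1=g_0/2$ in Ref. [5]). The two modes have Markovian *intrinsic* energy decay rates $\kappa_o$ and $\kappa_m$, and we define $C=4g^2/(\kappa_o\kappa_m)$. These rates are angular frequencies, whereas bandwidths $B$ are in hertz.

A *passive protocol* attaches to each mode an arbitrary linear network that conserves excitation number or is lossy. The networks may vary in time, and Eq. (1) is the only link between the two sides. This class includes matching filters, tunable couplers, delay lines, memories and multiple passes. It excludes amplification, squeezing and measurement-based feedforward.

Suppose the pump is on for a time $\tau$ and $K$ orthonormal input modes are supplied. Their efficiencies $\eta_1,\dots,\eta_K$ are the squared singular values of the conversion matrix. The mode rate $B=K/\tau$ plays the role of the bandwidth.

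### B. Efficiency-bandwidth limit

Define

$$
\ln\eta_\star(B)=\inf_{\lambda,\mu>0}\left[\frac{\lambda+\mu}{B}-I(\lambda,\mu)\right], \tag{2}
$$

$$
I(\lambda,\mu)=2\int_0^1\operatorname{arsinh}\left[\frac1{2g}\sqrt{\Big(\kappa_o+\frac\lambda p\Big)\Big(\kappa_m+\frac\mu{1-p}\Big)}\,\right]dp. \tag{3}
$$

Our main result, proved in Appendix A, is that $\eta_\star$ is the exact optimum in either direction of conversion.

**Upper bound.** Every passive protocol with $0\le g(t)\le g$ satisfies

$$
(\eta_1\eta_2\cdots\eta_K)^{1/K}\le\eta_\star(K/\tau). \tag{4}
$$

Likewise, if a time-invariant transducer has $\eta(\omega)\ge\eta_0$ on a set of frequencies of total width $B$, then $\eta_0\le\eta_\star(B)$.

**Attainability.** For any $g,\kappa_o,\kappa_m,B>0$ and any $\epsilon>0$, there is a passive protocol with constant pump for which $K/\tau\ge B-\epsilon$ and every $\eta_k\ge\eta_\star(B)-\epsilon$.

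The optimal protocol keeps many partly converted modes in lossless storage and exposes a small part of each to the transducer. The multipliers $\lambda$ and $\mu$ are the costs of occupying the optical and acoustic resonators.

As $B\to0$, Eq. (2) gives $\eta_\star\to C/(1+\sqrt{1+C})^2$. For equal losses, this is the square of the unlimited-time transfer amplitude of Ref. [12].

### C. Bidirectional transduction with fixed networks

Switching is unnecessary in two important regimes. Attach to each transduction mode a chain of lossless resonators, tuned to that mode, with successive couplings

$$
J_n^2=\frac{\pi^2B^2n^2+\nu^2}{4n^2-1},\qquad n=1,2,\dots \tag{5}
$$

The response is reciprocal. Appendix B derives it and shows that finite networks approximate it.

*Weak coupling.* Choose $\nu=\kappa_o/2$ on the optical side and $\nu=\kappa_m/2$ on the microwave side. Throughout the band,

$$
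\frac{\eta_w}{(1+C)^2}\le\eta(\omega),\qquad\text{while}\qquad\eta_\star\le\eta_w\equiv\frac C4\big(1-e^{-\kappa_o/B}\big)\big(1-e^{-\kappa_m/B}\big). \tag{6}
$$

Each bracket is the familiar Bode-Fano factor [9]. The new content of Eq. (6) is that no switching or storage can improve on these fixed chains by more than a factor $(1+C)^2$.

*Negligible loss.* For $\kappa_o=\kappa_m=0$ and $g/B\le\pi/2$, choose $\nu^2=-g^2$ on both sides. The response is exactly flat in the band:

$$
\eta(\omega)=\sin^2(g/B). \tag{7}
$$

This is optimal by Eq. (9) below, which also gives the sharp limit

$$
\int\eta(\omega)\frac{d\omega}{2\pi}\le g\max_\theta\frac{\sin^2\theta}{\theta}\approx0.7246\,g. \tag{8}
$$

Equality holds for the chains with $g/B=\theta$, where $\tan\theta=2\theta$. The in-band efficiency is then 84.5%.

One extra resonator per side already provides much of the gain. With coupling $J=\sqrt3\,g$ and external linewidth $2\sqrt3\,g$, it yields $3\sqrt3\,g/8$. Table I compares the designs.

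**Table I.** Efficiency-bandwidth product without loss, at equal parametric coupling $g$.

| Design | $\int\eta\,d\omega/2\pi$ |
|---|---|
| Optimal two-cavity transducer [7] | $0.5\,g$ |
| Maximally flat chain [8], any length, any link parametric | $<2g/\pi\approx0.637\,g$ |
| One extra resonator per side | $0.650\,g$ |
| Chains of Eq. (5), optimal among passive protocols | $0.725\,g$ |

The theorem of Ref. [7] is correct for the two-cavity lineshape that it assumes. Table I shows that entanglement is not needed to exceed it.

### D. Pulsed transduction

Two further bounds hold for every pump waveform $g(t)\ge0$ and every passive protocol (Appendix C):

$$
\sum_k\arcsin\sqrt{\eta_k}\le\int_0^\tau g(t)\,dt, \tag{9}
$$

$$
\sum_k\frac{\eta_k}{1-\eta_k}\le\frac1{\kappa_o}\int_0^\tau g(t)^2\,dt. \tag{10}
$$

For a time-invariant transducer, $\tau^{-1}\sum_k$ is replaced by $\int d\omega/2\pi$. Equation (9) is an instance of the known fact that the sum of principal angles between subspaces is a distance [13].

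Equation (10) fixes the energy cost of conversion. If the pump mode has frequency $\omega_L$ and intrinsic decay rate $\kappa_p$, the pump energy lost in the device is $E=\hbar\omega_L\kappa_p\int\bar n\,dt$. Hence

$$
E\ge E_0\sum_k\frac{\eta_k}{1-\eta_k},\qquad E_0=\frac{\hbar\omega_L\kappa_p\kappa_o}{g_1^2}. \tag{11}
$$

The scale $E_0$ is familiar from estimates for conventional cavities [14]. Here it appears in a bound that no pulse sequence can evade.

A pure-loss mode has quantum capacity $\max\{0,\log_2[\eta/(1-\eta)]\}$ [15], or $-\log_2(1-\eta)$ with two-way classical communication [16]. Thermal noise only lowers these values. Using $\ln z\le z/e$ and $\ln(1+z)\le z$, the pump energy per qubit sent through the converter is at least

$$
e\ln2\;E_0\quad\text{(one-way)},\qquad\ln2\;E_0\quad\text{(two-way)}. \tag{12}
$$

Neither constant can be improved, because a fixed network saturates Eq. (10) when $\kappa_m=0$ and $B/\kappa_o\to0$ (Appendix B). In that regime, one-way transmission is cheapest at $\eta=e/(1+e)\approx73\%$.

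### E. Application to the HBAR transducer

The single-mode calibration of Ref. [5] at 21 dBm corresponds to $g/2\pi=0.53$ MHz, $\kappa_o/2\pi=110$ MHz and $\kappa_m/2\pi=11.6$ MHz (Appendix D). Since $C=8.8\times10^{-4}$, Eq. (6) determines the optimum of this model to within 0.2%.

**Table II.** Measured and calculated performance. The calculations keep the intracavity pump field and the 7 dB port loss fixed, and assume that added elements are lossless.

| Configuration | On-chip | Off-chip | Band |
|---|---|---|---|
| Measured peak [5] | $7.9\times10^{-5}$ | $1.6\times10^{-5}$ | 25 MHz at half power |
| One added microwave resonator | $\ge1.6\times10^{-4}$ | $\ge3.2\times10^{-5}$ | all of 25 MHz |
| Optimum at equal bandwidth | $2.1\times10^{-4}$ | $4.2\times10^{-5}$ | all of 25 MHz |
| Optimum at equal efficiency | $7.9\times10^{-5}$ | $1.6\times10^{-5}$ | all of 160 MHz |

The optimum is 2.6 times the measured peak and 5.3 times the efficiency at the band edge. The second row leaves the optical circuit unchanged. Equation (12) adds that this device loses at least 5 µJ of pump energy per qubit of one-way capacity, however it is pulsed.

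## III. Discussion

Equation (2) separates what circuit design can achieve from what requires a better interaction region. For the HBAR device, matching offers a factor of a few, and switching adds almost nothing. Further progress at fixed pump requires a larger $g_1$, lower intrinsic loss, lower port loss, or active resources such as squeezing [7].

These results have four limitations. First, we report no measurement or simulation and claim no experimental record: Table II is a model prediction, well below the efficiencies of Refs. [1–4]. Second, attainability assumes lossless storage and switching that is fast compared with $g$ and the decay rates, within the rotating-wave model. The upper bounds do not need ideal components. Third, we have not shown that fixed networks attain Eq. (2) for all parameters. Fourth, when the average pump power is fixed and both losses matter, Eqs. (9) and (10) remain valid but need not be tight.

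In conclusion, we have found the optimal efficiency of a lossy two-mode transducer at every bandwidth and cooperativity, over all passive protocols. The optimum depends on three measurable rates, so it provides a common benchmark for electro-optic and piezo-optomechanical devices.

## Appendix A: Theory

### 1. Equations of motion

Because the system is linear, mode amplitudes determine the conversion matrix. Let $x(t)$ and $y(t)$ map the $K$ input amplitudes to the amplitudes of all modes on the microwave and optical sides, respectively. These modes include the transmission lines and the baths responsible for network losses. Initially $x^\dagger x=1$ and $y=0$.

In the interaction picture of the two networks, the transduction modes become time-dependent unit vectors $m(t)$ and $o(t)$. After phases are absorbed into these vectors,

$$
\dot x=-m\Big(ga+\frac{\kappa_m}2b\Big),\qquad\dot y=o\Big(gb-\frac{\kappa_o}2a\Big), \tag{A1}
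$$

where $a=o^\dagger y$ and $b=m^\dagger x$ are row vectors. Conversely, any piecewise constant $m(t)$ and $o(t)$ can be realized with storage modes. Fast beam splitters move the chosen superposition into the resonator at the start of each step and back at its end.

The $K\times K$ matrices $X=x^\dagger x$ and $Y=y^\dagger y$ obey

$$
\dot X=-g(a^\dagger b+b^\dagger a)-\kappa_mb^\dagger b,\qquad\dot Y=g(a^\dagger b+b^\dagger a)-\kappa_oa^\dagger a, \tag{A2}
$$

$$
a^\dagger a\le Y,\qquad b^\dagger b\le X. \tag{A3}
$$

The collected output is a projection of $y(\tau)$, so the ordered $\eta_k$ are bounded by the ordered eigenvalues of $Y(\tau)$. Down-conversion follows by exchanging the two sides, which leaves Eq. (2) unchanged.

The upper bounds also cover several overtones with couplings $g_j$ and losses $\kappa_j$. Set $g^2=\sum_jg_j^2$ and $\kappa_m=g^2/\sum_j(g_j^2/\kappa_j)$. The optical mode couples only to $b=\sum_jg_jb_j/g$. The Cauchy-Schwarz inequality gives $\sum_j\kappa_j|b_j|^2\ge\kappa_m|b|^2$, so the remaining damping can be assigned to the network.

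### 2. Return function

Fix $\lambda,\mu>0$. For $0<p<1$, let $q=1-p$ and

$$
\alpha=p\kappa_o+\lambda,\quad\beta=q\kappa_m+\mu,\quad\sinh\psi=\frac{\sqrt{\alpha\beta}}{2g\sqrt{pq}},\quad r=\sqrt{\frac pq}\,e^{-\psi}. \tag{A4}
$$

Then $I=2\int_0^1\psi\,dp$ and

$$
g\,(p/r-qr)=\sqrt{\alpha\beta}. \tag{A5}
$$

With $w=\sqrt{\alpha\beta}/(2gp)$, we have $1/r=w+\sqrt{w^2+q/p}$. Both $w$ and $q/p$ decrease strictly with $p$. Thus $r$ rises from zero, initially in proportion to $p$, to $r_f=g/\sqrt{(\kappa_o+\lambda)\mu}$.

Let $p(r)$ be the inverse function, extended by $p=1$ for $r\ge r_f$. For all $r>0$,

$$
0<g\,(p/r-qr)\le\sqrt{\alpha\beta}. \tag{A6}
$$

Define

$$
f(z)=-I+\int_0^zp(\sqrt{z'})\,\frac{dz'}{z'}. \tag{A7}
$$

Since $\int_0^1\ln(p/q)\,dp=0$, we have $2\int_0^1\ln r\,dp=-I$. Integration by parts then gives $f(r_f^2)=\ln r_f^2$. Because $p\le1$, with equality for $r\ge r_f$,

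$$
f(0)=-I,\qquad f(z)\ge\ln z,\qquad f(z)=\ln z\ \text{ for }z\ge r_f^2. \tag{A8}
$$

### 3. Upper bound

For $\epsilon>0$, put $X_\epsilon=X+\epsilon$ and $Y_\epsilon=Y+\epsilon$, and define

$$
V=\ln\det X_\epsilon+\operatorname{tr}f(X_\epsilon^{-1}Y_\epsilon). \tag{A9}
$$

The matrix $M=X_\epsilon^{-1}Y_\epsilon$ is similar to a positive matrix, and its spectrum stays in a compact subset of $(0,\infty)$. The rule $\frac d{dt}\operatorname{tr}f(M)=\operatorname{tr}[f'(M)\dot M]$ holds for polynomials. It extends to our $f$ by uniform approximation of $f$ and $f'$.

A fixed invertible change of input basis preserves Eqs. (A2) and (A3) and shifts $V$ by a constant. To evaluate $\dot V$ at one instant, we may therefore take $X_\epsilon=1$ and $Y_\epsilon=\operatorname{diag}(r_k^2)$.

Let $u_k=|a_k|/r_k$ and $v_k=|b_k|$. Equation (A3) implies $\sum_ku_k^2\le1$ and $\sum_kv_k^2\le1$. With $p_k=p(r_k)$,

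$$
\begin{aligned}
\dot V&=\sum_k\Big(q_k\dot X_{kk}+\frac{p_k}{r_k^2}\dot Y_{kk}\Big)\\
&\le\sum_k\Big[2g\Big(\frac{p_k}{r_k}-q_kr_k\Big)u_kv_k-p_k\kappa_ou_k^2-q_k\kappa_mv_k^2\Big]\\
&\le\sum_k(\lambda u_k^2+\mu v_k^2)\le\lambda+\mu.
\end{aligned} \tag{A10}
$$

The second line uses $g(t)\le g$. The third uses Eq. (A6) and $2\sqrt{\alpha\beta}\,uv\le\alpha u^2+\beta v^2$.

By Eq. (A8), $V(\tau)\ge\ln\det Y_\epsilon(\tau)\ge\sum_k\ln\eta_k$, and $V(0)\to-KI$ as $\epsilon\to0$. Therefore

$$
\sum_k\ln\eta_k\le(\lambda+\mu)\tau-KI(\lambda,\mu). \tag{A11}
$$

Dividing by $K$ and taking the infimum proves Eq. (4).

### 4. Optimal protocol

Let $\kappa_o,\kappa_m>0$ and $T=1/B$.

*Choice of multipliers.* Differentiating Eq. (3) gives

$$
\partial_\lambda I=\int_0^1u^2dp,\quad\partial_\mu I=\int_0^1v^2dp,\qquad u^2=\frac{\tanh\psi}\alpha,\quad v^2=\frac{\tanh\psi}\beta. \tag{A12}
$$

The function $I$ is continuous for $\lambda,\mu\ge0$ and grows only logarithmically, so $(\lambda+\mu)T-I$ has a minimum on this quadrant. Since $\sinh\psi\ge C^{-1/2}$, the derivative $\partial_\lambda I$ diverges as $\lambda\to0$, and likewise for $\mu$. The minimum is therefore interior, and there

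$$
\int_0^1u^2dp=\int_0^1v^2dp=T. \tag{A13}
$$

The positive functions $u(p)$ and $v(p)$ extend continuously to $[0,1]$.

*One mode.* With primes denoting $d/dp$, consider the scalar system

$$
x'=-guv\,y-\tfrac12\kappa_mv^2x,\qquad y'=guv\,x-\tfrac12\kappa_ou^2y, \tag{A14}
$$

with $x(0)=1$ and $y(0)=0$. For equal losses, this is the control system of Ref. [12]. Differentiating Eq. (A4) gives

$$
(\ln r)'=\frac{1+(q-p)\tanh\psi}{2pq}-\tfrac12\kappa_ou^2+\tfrac12\kappa_mv^2. \tag{A15}
$$

We also have

$$
guv=\frac1{2\sqrt{pq}\cosh\psi},\qquad r+\frac1r=\frac{\cosh\psi+(q-p)\sinh\psi}{\sqrt{pq}},
$$

so the first term in Eq. (A15) equals $guv(r+1/r)$. It follows that Eq. (A14) is solved by $y=rx$ and $x=\exp[-\int_0^p(guvr+\kappa_mv^2/2)\,dp']$.

Along this solution, Eq. (A5) and the identity $\alpha u^2=\beta v^2=\sqrt{\alpha\beta}\,uv$ give

$$
\frac d{dp}\big[\ln x^2+f(r^2)\big]=2\sqrt{\alpha\beta}\,uv-p\kappa_ou^2-q\kappa_mv^2=\lambda u^2+\mu v^2.
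$$

Integrating with Eqs. (A8) and (A13),

$$
\ln y(1)^2=(\lambda+\mu)T-I=\ln\eta_\star(B). \tag{A16}
$$

*Many modes.* Choose $T'>T$ and an integer $N$. For $k=1,\dots,K$, set $p_k(t)=[t-(k-1)T']/(NT')$ and

$$
u_k(t)=\frac{u(p_k)}{\sqrt{NT'}},\qquad v_k(t)=\frac{v(p_k)}{\sqrt{NT'}}
$$

while $0\le p_k\le1$, and zero otherwise. At each time, $\sum_ku_k^2$ is at most $1/T'$ times a Riemann sum of $u^2$ with mesh $1/N$. This bound tends uniformly to $T/T'<1$, and the same holds for $v$. For large $N$ we can thus define

$$
u_0=\Big(1-\sum_ku_k^2\Big)^{1/2},\qquad v_0=\Big(1-\sum_kv_k^2\Big)^{1/2}.
$$

Take orthonormal storage modes $o_0,\dots,o_K$ and $m_0,\dots,m_K$, and load input $k$ into $m_k$. Use the unit vectors

$$
o=s_0u_0o_0+\sum_{k\ge1}s_ku_ko_k,\qquad m=s_0'v_0m_0+\sum_{k\ge1}s_kv_km_k, \tag{A17}
$$

and cycle rapidly through all choices of the signs $s_0,s_0',s_k=\pm1$, as in coherent averaging [17].

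The generator of Eq. (A1) is $g(om^\dagger-mo^\dagger)-\kappa_ooo^\dagger/2-\kappa_mmm^\dagger/2$. Averaging over the signs removes every term that joins different indices, as well as the coupling between $o_0$ and $m_0$. The generator is a bounded, piecewise continuous finite matrix. Approximating it by step functions and applying the Lie product formula shows that the evolution converges to the averaged one as the cycle time tends to zero.

In the averaged evolution, each pair $(m_k,o_k)$ independently obeys Eq. (A14) in the variable $p_k$. Every efficiency therefore tends to $\eta_\star(B)$. The duration is $(K+N-1)T'$, so taking $T'$ close to $T$ and then $K\gg N$ proves attainability.

### 5. Time-invariant transducers

Let $S$ be the causal filter that describes conversion, with $|S(\omega)|^2=\eta(\omega)\le1$. Let $P$ project onto the time window $[0,\tau]$. By causality, $PSP$ is unchanged if the pump is switched off outside this window, so the finite-time bounds apply to it.

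Suppose $\eta\ge\eta_0$ on a set of angular frequencies of measure $2\pi B$, and let $\Pi$ project onto that set. For any filter $H$ with square-integrable impulse response $h$, the Hilbert-Schmidt norm satisfies

$$
\|(1-P)HP\|_2^2=\int\min(|t|,\tau)\,|h(t)|^2dt=o(\tau). \tag{A18}
$$

The operator $A=P\Pi P$ thus has $0\le A\le1$, $\operatorname{tr}A=B\tau$ and $\operatorname{tr}(A-A^2)=o(\tau)$. Hence at least $B\tau-o(\tau)$ of its eigenvalues exceed $1-\epsilon^2$. Unit vectors $\phi$ in the corresponding eigenspace obey $\|(1-\Pi)\phi\|\le\epsilon$.

By Eq. (A18) with $H=S\Pi$, removing $o(\tau)$ further dimensions ensures $\|(1-P)S\Pi\phi\|\le\epsilon$. On the remaining subspace,

$$
\|PS\phi\|\ge\|S\Pi\phi\|-2\epsilon\ge\sqrt{\eta_0}-3\epsilon.
$$

Applying Eq. (A11) to this subspace, and letting $\tau\to\infty$ and then $\epsilon\to0$, gives $\eta_0\le\eta_\star(B)$.

The same count holds at every level $\eta_0$. For continuous increasing $F$ with $F(0)=0$, integration over levels and Fatou's lemma give

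$$
\int F(\eta)\frac{d\omega}{2\pi}\le\liminf_{\tau\to\infty}\frac1\tau\sum_kF(\eta_k),
$$

where the sum runs over the squared singular values of $PSP$. This yields the time-invariant forms of Eqs. (9) and (10).

## Appendix B: Fixed matching networks

### 1. Transfer function

Let $s=-i\omega$. A lossless network that ends in one transmission line gives its mode the susceptibility $\chi=(Z+\kappa/2)^{-1}$, where $Z(s)-s$ is a positive-real function. Direct coupling to a line corresponds to $Z=s+\kappa_{\rm ex}/2$. Solving the two coupled-mode equations gives, in either direction,

$$
\eta=\frac{4g^2\operatorname{Re}Z_o\operatorname{Re}Z_m}{|(Z_o+\kappa_o/2)(Z_m+\kappa_m/2)+g^2|^2}=\frac{g^2\rho_o\rho_m}{|1+g^2\chi_o\chi_m|^2}, \tag{B1}
$$

with $\rho=2\operatorname{Re}\chi-\kappa|\chi|^2$.

A chain has $Z=s+J_1^2/(s+J_2^2/(s+\cdots))$. We use the classical expansion [18], valid for $|\operatorname{Re}z|<\pi/2$ away from poles,

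$$
\tan cz=\cfrac{c\tan z}{1+\cfrac{(1-c^2)\tan^2z}{3+\cfrac{(4-c^2)\tan^2z}{5+\cdots}}}.
$$

Setting $\tan z=\pi B/s$ and $c=i\nu/(\pi B)$ shows that Eq. (5) produces

$$
Z=\nu\coth\nu\zeta,\qquad\zeta(s)=\frac1{\pi B}\arctan\frac{\pi B}s. \tag{B2}
$$

For $\operatorname{Re}s>0$ we have $0<\operatorname{Re}\zeta<T/2$, with $T=1/B$. In the band $|\omega|<\pi B$, the boundary value is $\operatorname{Re}\zeta=T/2$.

To obtain finite networks, truncate the continued fraction and evaluate it at $s+\delta$ with $\delta>0$. This gives rational positive-real functions, each realizable as a finite lossless network ending in one line by Darlington's theorem [19]. As the order grows and then $\delta\to0$, they converge to Eq. (B2) uniformly on closed intervals inside the band.

### 2. Weak coupling

For $\nu=\kappa/2$, Eq. (B2) gives $\chi=(1-e^{-\kappa\zeta})/\kappa$. In the band, $\rho=(1-e^{-\kappa T})/\kappa$. Since $|\chi|\le2/\kappa$, we have $|g^2\chi_o\chi_m|\le C$, and Eq. (B1) gives the first inequality in Eq. (6).

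For the second, insert $\operatorname{arsinh}z\ge\ln2z$ in Eq. (3) and use

$$
\int_0^1\ln\Big(\kappa+\frac\lambda p\Big)dp=\ln(\kappa+\lambda)+\frac\lambda\kappa\ln\Big(1+\frac\kappa\lambda\Big).
$$

The choice $\lambda=\kappa_o/(e^{\kappa_oT}-1)$ and $\mu=\kappa_m/(e^{\kappa_mT}-1)$ then gives

$$
\eta_\star\le\frac{g^2}{(\kappa_o+\lambda)(\kappa_m+\mu)}=\eta_w.
$$

### 3. Negligible loss

For $\nu=ig$, we have $Z=g\cot g\zeta$. Equation (B1) becomes

$$
\eta=4(\operatorname{Re}\cot g\zeta)^2|\sin g\zeta|^4=\sin^2(2g\operatorname{Re}\zeta),
$$

which is Eq. (7).

With one extra resonator per side, in units $g=1$, we have $Z=s+3/(s+\sqrt3)$. Then $\eta=108/|D|^2$, where $D=s^4+2\sqrt3s^3+10s^2+8\sqrt3s+12$. For a stable monic quartic with coefficients $d_j$ of $s^j$,

$$
\int\frac{d\omega}{2\pi|D|^2}=\frac{d_3d_2-d_1}{2d_0(d_3d_2d_1-d_1^2-d_3^2d_0)}.
$$

Here the right side is $\sqrt3/288$, so $\int\eta\,d\omega/2\pi=3\sqrt3/8$.

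The maximally flat chain of $n$ modes [8] has $\eta=[1+(\omega/W)^{2n}]^{-1}$, and all its couplings are at least $W/[2\cos(\pi/2n)]$. Its integral is $W/[2n\sin(\pi/2n)]\le(g/n)\cot(\pi/2n)<2g/\pi$, as listed in Table I.

### 4. Optical loss only

For $\kappa_m=0$, take

$$
Z_m=1/\zeta,\qquad Z_o=s+\kappa_o/2+g^2T-g^2\zeta.
$$

The first is the chain with $\nu=0$. The second is passive because $\operatorname{Re}\zeta\le T/2$. In the band, Eq. (B1) gives

$$
\eta=\frac{g^2T(\kappa_o+g^2T)}{(\kappa_o+g^2T)^2+\omega^2}. \tag{B3}
$$

As $B/\kappa_o\to0$ at fixed $g^2T/\kappa_o$, we obtain $\eta/(1-\eta)\to g^2T/\kappa_o$. This saturates Eq. (10) at any chosen efficiency.

## Appendix C: Bounds for arbitrary pump waveforms

### 1. Pulse area

Include both intrinsic baths in the networks. Equation (A2) then holds with $\kappa_o=\kappa_m=0$, and $X+Y=1$. Define $\Theta=\operatorname{tr}\arctan\sqrt{X_\epsilon^{-1}Y_\epsilon}$. In the basis of Appendix A3,

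$$
\dot\Theta=\sum_k\frac{r_k}{2(1+r_k^2)}\Big(\frac{\dot Y_{kk}}{r_k^2}-\dot X_{kk}\Big)\le g(t)\sum_ku_kv_k\le g(t).
$$

As $\epsilon\to0$, $\Theta(0)\to0$ and $\Theta(\tau)\to\operatorname{tr}\arcsin\sqrt{Y(\tau)}$. This proves Eq. (9). Equation (8) follows by writing $\eta=\sin^2\theta$.

### 2. Pulse energy

Include only the acoustic bath in its network. Define $\Lambda:\mathbb C^K\to L^2[0,\tau]$ and $G:L^2[0,\tau]\to\mathbb C^K$ by

$$
(\Lambda c)(t)=\sqrt{\kappa_o}\,a(t)c,\qquad G\phi=\frac1{\sqrt{\kappa_o}}\int_0^\tau g(t)\,x(0)^\dagger m(t)\,\phi(t)\,dt.
$$

Since $\|x(0)^\dagger m\|\le1$, we have $\operatorname{tr}GG^\dagger\le\int g^2dt/\kappa_o$.

Let $R=x(0)^\dagger x(\tau)$. Integrating Eqs. (A1) and (A2) gives

$$
R+G\Lambda=1,\qquad1-Y=X+\Lambda^\dagger\Lambda\ge R^\dagger R+\Lambda^\dagger\Lambda.
$$

Form the block row $L=(1,\ G)$ and the block column $Q=\binom R\Lambda$, so that $LQ=1$. Because $L^\dagger(LL^\dagger)^{-1}L$ is an orthogonal projection,

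$$
1-Y\ge Q^\dagger Q\ge Q^\dagger L^\dagger(LL^\dagger)^{-1}LQ=(1+GG^\dagger)^{-1}.
$$

Inversion gives $Y(1-Y)^{-1}\le GG^\dagger$. Taking the trace proves Eq. (10).

## Appendix D: Estimation of device performance

Reference [5] reports loaded linewidths of 170 MHz and 13 MHz, with external contributions of 60 MHz and 1.43 MHz. Its on-chip efficiency of $7.9\times10^{-5}$ then corresponds to an internal efficiency of $2.03\times10^{-3}$. Equating this to $16(g/2\pi)^2/(170\times13\ {\rm MHz}^2)$ gives $g/2\pi=0.53$ MHz, and hence $C/4=2.21\times10^{-4}$. The product of the two brackets in Eq. (6) is 0.945 at $B=25$ MHz and 0.360 at $B=160$ MHz.

For the second row of Table II, take $Z_m=s+J^2/(s+\kappa_e/2)$ with $J/2\pi=14$ MHz and $\kappa_e/2\pi=28$ MHz. Then

$$
\kappa_m\rho_m=\frac{\kappa_m\kappa_eJ^2}{(\kappa_m\kappa_e/4+J^2-\omega^2)^2+\omega^2(\kappa_m+\kappa_e)^2/4}.
$$

The denominator is convex in $\omega^2$, so the minimum over the band occurs at its center or its edge. The values there are 0.83 and 0.84. The unchanged optical coupler has $\kappa_o\rho_o\ge0.89$ in the band, and Eq. (B1) gives $\eta\ge1.6\times10^{-4}$.

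This design requires a reduced piezoelectric coupling coefficient [6] of $(2J/\omega_m)^2=6.5\times10^{-5}$ at $\omega_m/2\pi=3.48$ GHz. The internal quality factor of the added resonator must be well above $\omega_m/\kappa_e\approx124$.

For the energy estimate, the rings dissipate $P_d\approx46$ mW of the 50 mW on-chip pump. Thus $E_0=P_d\kappa_o/g^2\approx2.9$ µJ and $e\ln2\,E_0\approx5.4$ µJ.

The main uncertainty is the single-mode calibration itself. Reference [5] attributes its 25 MHz lineshape to two acoustic resonances. In that alternative fit, $\sum_jg_j^2/\kappa_j$ is about half the single-mode value, so the gains in Table II could be smaller by a similar factor. Equations (2)–(12) do not depend on this calibration.

## References

1. A. P. Higginbotham *et al.*, Nat. Phys. **14**, 1038 (2018).
2. M. D. Urmey *et al.*, arXiv:2507.09873.
3. R. Sahu *et al.*, Nat. Commun. **13**, 1276 (2022).
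4. G. Arnold *et al.*, arXiv:2612.12646.
5. T. Blésin, W. Kao, A. Siddharth, R. N. Wang, A. Attanasio, H. Tian, S. A. Bhave, and T. J. Kippenberg, arXiv:2308.02706.
6. M. Wu, E. Zeuthen, K. C. Balram, and K. Srinivasan, Phys. Rev. Applied **13**, 014027 (2020).
7. H. Shi and Q. Zhuang, arXiv:2404.09441.
8. C.-H. Wang, F. Li, and L. Jiang, Nat. Commun. **13**, 6698 (2022); arXiv:2203.00012.
9. R. M. Fano, J. Franklin Inst. **249**, 57 and 139 (1950).
10. G. L. Matthaei, IRE Trans. Microwave Theory Tech. **9**, 23 (1961).
11. E. S. Kuh and M. Fukada, IRE Trans. Circuit Theory **8**, 410 (1961).
12. N. Khaneja, T. Reiss, B. Luy, and S. J. Glaser, J. Magn. Reson. **162**, 311 (2003); arXiv:quant-ph/0208050.
13. L. Qiu, Y. Zhang, and C.-K. Li, SIAM J. Matrix Anal. Appl. **27**, 507 (2005).
14. A. H. Safavi-Naeini, D. Van Thourhout, R. Baets, and R. Van Laer, Optica **6**, 213 (2019).
15. M. M. Wolf, D. Pérez-García, and G. Giedke, Phys. Rev. Lett. **98**, 130501 (2007).
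16. S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. **8**, 15043 (2017).
17. U. Haeberlen and J. S. Waugh, Phys. Rev. **175**, 453 (1968).
18. NIST Digital Library of Mathematical Functions, §4.25.
19. S. Darlington, J. Math. and Phys. **18**, 257 (1939).
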